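\documentclass[11pt,reqno,oneside]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[a4paper,margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\allowdisplaybreaks
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[A Glass Transition]{A Glass Transition for the Tagged Particle Process in Continuum with Hard Core Interaction}
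\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Brownian particles in $\R^3$ with a translation invariant pair interaction of finite range can undergo an ideal glass transition. The particles are hard translates of one thin non-convex polyhedron, taken in two orientations. They have no bound states: every finite configuration can be taken apart. For all activities under consideration the Gibbs measure is unique and the pressure is analytic.

At low activity the environment process is ergodic and the tagged particle satisfies an invariance principle with a positive definite diffusion matrix. At high activity the mean square displacement of the tagged particle is bounded uniformly in time, every particle has a permanent rest position, and the equilibrium dynamics is not ergodic. The arrest is caused by infinite chains of particles which could only be undone from their missing end. Localization is deduced from these chains by a renormalization argument, which compares two configurations having the same local conserved quantities.
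\end{abstract}

\maketitle

\section{Introduction}

In \cite{CFG11}, Conrad, Fattler and Grothaus derived an invariance principle for a tagged particle of the stochastic gradient dynamics
\begin{equation}\label{eqn:sgd}
dx_i(t)=-\sum_{j\neq i}\nabla\phi(x_i(t)-x_j(t))\,dt+\sqrt2\,dB_i(t),\quad i\in\N,
\end{equation}
with a singular potential $\phi$ of Ruelle class, by the method of \cite{KV86}, \cite{DeM89}. Earlier results of this kind are \cite{GP85} and \cite{Os98a}. These theorems hold at arbitrary activity, but they leave open whether the limiting Brownian motion moves at all. This is the question of the \emph{ideal glass transition}. Mode coupling theory \cite{BGS84} predicts that beyond a finite density, at which nothing happens to the thermodynamic functions, every particle is caged by the others forever. Can this occur for Brownian particles with a short range interaction in dimension $d\geq2$?

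The rigorous results known to us point to a negative answer. Osada \cite{Os98b} showed that the self-diffusion matrix is positive definite at every activity if the particles have a convex hard core, and Spohn \cite{Sp90} proved positivity for lattice gases. For the potentials treated in \cite{AKR98} and \cite{CFG11}, ergodicity of the dynamics follows from extremality of the Gibbs measure. The resulting expectation that Ruelle class interactions always give a diffusive tagged particle is described in the introduction of \cite{Os21}, where an exception is sought among long range interactions. Thin rigid particles with trivial thermodynamics have been studied as glass formers by simulation \cite{KDF05} and by mode coupling approximations \cite{SS03}, but these methods cannot tell arrest from very slow motion. The Kob--Andersen lattice gas, for instance, seemed to freeze in simulations and is diffusive at all densities below one \cite{BT18}. Purely dynamical transitions have been proved for lattice models in which a kinetic constraint is imposed by hand, such as the North-East model \cite{RMJ92} and the jamming percolation models of \cite{TBF06}, \cite{TB08}.

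There is a cheap way of breaking ergodicity which has to be excluded. If finitely many particles can be bound permanently, like two linked rings, then already the finite system fails to be ergodic, at any activity. The arrest of such systems is gelation, see e.g.~\cite{GCZ96}. The question is whether arrest can occur \emph{without bound states}.

\vspace{2ex}Our aim is to show that it can, with excluded volume as the only interaction. Our particles, called \emph{pins}, look like potato mashers. Each consists of a horizontal square mesh, the head, and a slanted handle pointing downwards. The handles of the two species are slanted in opposite directions. The pins perform independent translational Brownian motions with reflection at contact, which is \eqref{eqn:sgd} for a hard core potential. A highest pin can always be pulled out along its handle, so there are no bound states.

Three questions have to be answered in order to prove arrest. The first is what can hold an infinite configuration together. A pin whose handle passes through the head of another pin can leave only by sliding upwards. Since the two species slide in different directions, two further pins above can prevent this, as long as they are in turn prevented from leaving. This leads to infinite chains which, like a chain stitch, could only be undone from the top. The mechanism is a geometric relative of the blocked structures in \cite{RMJ92}, \cite{TBF06}. In Section \ref{sec:conserved} we show that such chains exist at high activity and that the dynamics cannot undo them from infinity. They define a conserved graph on the set of pins.

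The second question is why a conserved graph keeps a particle near its starting point. The graph restricts only the relative positions of neighbors, each with some slack, and the slack might add up over long distances. Moreover, we have no explicit description of the Gibbs measure conditioned on the graph. In Section \ref{sec:localization} we estimate the positions by their conditional expectations given a large piece of the graph. The errors are centered and almost local functions of the \emph{unconditioned} Gibbs configuration. They therefore average out on the next scale, and in three dimensions the gain is summable. That knowledge of the unconditioned law can replace knowledge of the conditioned one is an idea from synchronization problems and from spin systems on the Nishimori line, see \cite{AMMSS18}, \cite{GS22}. There the underlying lattice is given and the errors are independent. Neither is the case here.

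The third question is whether the same system is a fluid at low activity. This is shown in Section \ref{sec:low}, where the absence of bound states is used to prove ergodicity of the environment process.

The main results, collected in Theorem \ref{thm:main}, are the following. They hold if the mesh is fine enough and the pins are thin enough.
\begin{itemize}
\item The configuration space of any finite number of pins is connected, see Proposition \ref{prop:finite}.
\item There are activities $0<z_0<z_1<z_2$ such that on all of $(0,z_2]$ the Gibbs measure is unique and the pressure is analytic, see Lemma \ref{lem:gibbs}.
\item For $z\leq z_0$ the environment process is ergodic, and the rescaled tagged particle converges to a nondegenerate Brownian motion, see Theorem \ref{thm:low}.
\item For $z_1\leq z\leq z_2$ the displacement $X_t$ of the tagged particle satisfies $\sup_t\EE|X_t|^2<\infty$, and the dynamics is not ergodic, see Theorem \ref{thm:high}.
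\end{itemize}

To our knowledge this is the first proof of such a transition for Brownian particles in finite dimension without bound states. The shape of the particles is designed for the purpose, and they do not rotate. We do not determine what happens between $z_0$ and $z_1$.

\section{The interaction and some preliminaries}\label{sec:model}

We write $|\cdot|$ for the maximum norm, $|\cdot|_1$ and $|\cdot|_2$ for the $\ell^1$-norm and the Euclidean norm, and $B(y,r):=\{x\,|\,|x-y|\leq r\}$. Distances refer to the maximum norm unless stated otherwise. The third coordinate is called the height. The letter $C$ denotes absolute constants. Constants $C'$, and those implied by $O(\cdot)$, may depend on the parameters $n,\delta,z$ introduced below.

Let $n\geq10$ be an integer, $\eps:=1/n$ and $0<\delta<\eps/10$. For a \emph{species} $a\in\{+1,-1\}$ set $w_a:=(a,0,1)$ and
\begin{align*}
H&:=\{(y_1,y_2,0)\,|\,y_1,y_2\in[-20,20],\ y_1\in\eps\Z\mbox{ or }y_2\in\eps\Z\},\\
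S_a&:=H\cup\{-sw_a\,|\,0\leq s\leq60\}.
\end{align*}
The open squares of side $\eps$ into which $H$ divides $[-20,20]^2$ are the \emph{cells}. The center of a cell $c$ is denoted by $\bar c$. A \emph{pin} $i$ has a position $x_i\in\R^3$ and a species $a_i$. It occupies the $\delta$-neighborhood of its \emph{skeleton} $x_i+S_{a_i}$ in the $\ell^1$-norm. This is a polyhedron, and the two species differ by a half turn about the vertical axis.

A configuration is \emph{admissible} if any two skeletons have $\ell^1$-distance at least $2\delta$, and \emph{strictly admissible} if all these distances exceed $2\delta$. Pins whose positions have distance at least $R:=150$ never touch. In an admissible configuration the positions have distance at least $2\delta/3$. Hence the space $\Gamma$ of admissible configurations is compact in the vague topology, and a cube of side $r\geq1$ contains at most $C'r^3$ pins.

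\begin{lemma}\label{lem:slide}
Suppose that the pin $i$ is at least as high as the pin $j$. If $x_i$ is replaced by $x_i+sw_{a_i}$ with $s\geq0$, the $\ell^1$-distance of the two skeletons is at least its original value.
\end{lemma}
\begin{proof}
Let $p\in x_i+H$ and let $q$ belong to the skeleton of $j$. Then $p_3\geq q_3$. Adding $sw_{a_i}$ to $p$ increases $|p_3-q_3|$ by $s$ and decreases $|p_1-q_1|$ by at most $s$, so $|p-q|_1$ does not decrease. A point of the shifted handle either lies on the original handle or has the form $x_i+s'w_{a_i}$ with $s'\geq0$, and $x_i\in x_i+H$.
\end{proof}

\begin{proposition}\label{prop:finite}
For any $N\in\N$ and any choice of species, the strictly admissible positions of $N$ labelled pins form a connected open subset of $(\R^3)^N$.
\end{proposition}
\begin{proof}
Take the pins in order of decreasing height and slide the $k$-th one along its handle by $s_k$, where $s_1\gg s_2\gg\dots\gg s_N\gg R$. By Lemma \ref{lem:slide} the configuration remains strictly admissible. In the end all distances are at least $R$. Two configurations with this property are connected by dilating them and following a dilated path of $N$ distinct points.
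\end{proof}

In particular, finitely many Brownian pins in a harmonic trap form an ergodic system.

Both species are given the same activity $z>0$. Let $v$ be the volume of the set of positions forbidden to a second pin by a given one, summed over the species of the second pin. The sets $S_a-S_b$ are finite unions of (possibly degenerate) parallelograms. Hence $v\to0$ as $\delta\to0$ for fixed $n$. Throughout this article we assume
\begin{equation}\label{eqn:small}
zv\leq1/3.
\end{equation}

\begin{lemma}\label{lem:gibbs}
\begin{enumerate}
\item There is exactly one grand canonical Gibbs measure $\mu$ on $\Gamma$. The pressure is analytic in the disc $|z|<1/(\mathrm e v)$.
\item $\mu$ is stochastically dominated by the Poisson measure with intensity $z$ per species. A sample of $\mu$, with independent uniform marks attached to the pins, can be realized as a translation covariant function of a Poisson process $\Pi$ on the product of $\R^3$ with an auxiliary space. Except with probability $C'\mathrm e^{-r/C'}$, its restriction to a unit cube agrees with a function of the part of $\Pi$ within distance $r$ of that cube. In particular, $\mu$ is mixing under translations.
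\item For bounded measurable $A\subset\R^3\times\{\pm1\}$, the probability that $A$ contains no pin is at most $\mathrm e^{-z\vol(A)/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) is the classical convergence of the Mayer expansion for nonnegative potentials, see \cite[Chapter 4]{Rue69} and, for general one-particle spaces, \cite{Ue04}. (ii) is the construction by clans of ancestors from \cite{FFG02}. The clans are dominated by a branching process with mean offspring $zv<1$ and steps of length at most $R$.

For (iii) let $N_A$ be the number of pins in $A$ and $g(s):=\int s^{N_A}d\mu$, $0<s\leq1$. The measure $\mu^s:=s^{N_A}\mu/g(s)$ is a hard core Gibbs measure with activity at most $z$, so its intensity is at most $z$. The Georgii--Nguyen--Zessin equation gives
$$
g'(s)/g(s)=z\int_A\mu^s(\mbox{a pin can be added at }x)\,dx\geq z(1-zv)\vol(A).
$$
Integrate over $s\in(0,1)$.
\end{proof}

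Let $\rho$ be the intensity of either species and $\mu_a$ the Palm measure for a pin $o$ of species $a$ at the origin. By the Georgii--Nguyen--Zessin equation,
\begin{equation}\label{eqn:palm}
\int F\,d\mu_a=\frac z\rho\int 1_\Gamma(\gamma\cup\{o\})F(\gamma\cup\{o\})\,d\mu(\gamma),\qquad 1\leq\frac z\rho\leq\frac32.
\end{equation}

At low and at high activity we need a system of surfaces avoiding the atypical parts of a configuration. The following lemma is a variant of the Lipschitz percolation theorem of \cite{DDGHS10}, and the path counting in its proof is taken from there.

\begin{lemma}\label{lem:walls}
Let $\mathcal B\subset\Z^3$ be a random set such that $P(A\subset\mathcal B)\leq2\cdot200^{-\sharp A}$ for all finite $A$. Then there is a random closed set $\W\subset\R^3$ with the following properties.
\begin{enumerate}
\item Every point of $\W$ is within distance $3$ of $\Z^3\setminus\mathcal B$.
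\item Every $x\in\W$ is the starting point of a curve $\{(g(s),s)\,|\,s\geq x_3\}$ which stays within distance $6$ of $\W$, where $g$ is $\R^2$-valued and $1$-Lipschitz.
\item Let $1\leq h\leq r$. With probability at least $1-Cr^32^{-h}$, all components of $\R^3\setminus\W$ meeting $B(0,r)$ have diameter at most $Ch$, and any $x,y\in\W\cap B(0,r)$ are joined in $\W$ by a curve of length at most $C(|x-y|+h)$.
\end{enumerate}
In particular, a.s.~$\W$ is path connected and all components of its complement are bounded.
\end{lemma}
\begin{proof}
We use the coordinates $s$ given by $x=(s_1,s_2,s_1+s_2+s_3)$. They preserve $\Z^3$. Fix $\nu\in\{1,2,3\}$ and $m\in\Z$, and write lattice points as $(b,k)$, where $k=s_\nu$ and $b\in\Z^2$ consists of the other two coordinates. Consider paths starting in $\{s_\nu=m\}$ with two kinds of steps: from $(b,k)\in\mathcal B$ to $(b,k+1)$, and from any $(b,k)$ to $(b',k-1)$ with $|b'-b|=1$. A self-avoiding path ending at $(b,m+k)$, $k\geq0$, has $N\geq k$ steps of the first kind and $N-k$ of the second. So this point can be reached with probability at most
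\begin{equation}\label{eqn:count}
\sum_{N\geq k}9^{2N}\cdot2\cdot200^{-N}\leq4\cdot2^{-k}.
\end{equation}
Let $F_{\nu,m}(b)\geq m$ be the largest $k$ such that $(b,k)$ can be reached. This function is a.s.~finite and $1$-Lipschitz, and its graph avoids $\mathcal B$. Extend it to $\R^2$ by bilinear interpolation. By \eqref{eqn:count} the graphs of all the $F_{\nu,m}$ a.s.~form a locally finite family. Let $\W$ be their union.

Every point of a graph is within distance $3$, in the $x$-coordinates, of a lattice point of that graph. This gives (i). A step $b\mapsto b+(1,1)$ on a graph raises $x_3$ by $1$, $2$ or $3$ and changes $x_1$ and $x_2$ by at most $1$. Iterating it and translating the resulting polygon gives (ii).

By \eqref{eqn:count}, outside an event of probability $Cr^32^{-h}$ we have $F_{\nu,m}(b)\leq m+h$ whenever $|b|\leq Cr$ and one of $m$, $F_{\nu,m}(b)$ has modulus at most $Cr$. Then, for each $\nu$, every point of $B(0,r)$ lies between two graphs at distance at most $Ch$. This bounds the components. Two graphs with different $\nu$ intersect within distance $Ch$ of any point of the line where their base planes meet, in the range considered. Hence $x$ and $y$ can be joined as claimed, using at most three graphs.
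\end{proof}

\section{Construction of the tagged particle process}\label{sec:construction}

\subsection{The equilibrium dynamics}
As in \cite{Os96}, \cite{AKR98} we start from the form
$$
\E(F,G):=\int_\Gamma\nabla F\cdot\nabla G\,d\mu,\qquad\nabla F\cdot\nabla G:=\sum_i\nabla_{x_i}F\cdot\nabla_{x_i}G.
$$
It is defined on the smooth functions of finitely many variables $\langle f,\gamma\rangle:=\sum_if(x_i,a_i)$, where $f\in C_0^\infty(\R^3\times\{\pm1\})$.

Let $\Lambda$ be an open cube. Given the pins outside $\Lambda$ and the number and species of the pins inside, $\mu$ is the normalized Lebesgue measure on the open set $O\subset\Lambda^N$ of strictly admissible positions. We call the restriction of a function to such a set $O$ a \emph{section}. The gradient on $O$ is closable. Therefore $\E$ is closable, and almost every section of an element of the domain $D(\E)$ of the closure lies in $H^1(O)$.

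The support of $\mu$ is compact. By the Stone--Weierstrass theorem $(\E,D(\E))$ is a regular Dirichlet form on it, and it is conservative and strongly local. By \cite[Section 7.2]{FOT94} it is associated with a $\mu$-symmetric diffusion. This is the system of reflecting Brownian pins. Let $(P_t)_{t\geq0}$ be its semigroup and $\PP$ the law of the stationary process $(\gamma_t)_{t\in\R}$. This law is invariant under translations and under time reversal.

Since the positions are uniformly separated, each pin follows a continuous trajectory $x_i(t)$ as long as it stays in a bounded set. Set $\delta':=\delta/20$.

\begin{lemma}\label{lem:speed}
\begin{enumerate}
\item The probability that during $[0,t]$ some pin visits a given unit cube and also gets to distance $\delta'$ from the point of that visit is at most $C'\mathrm e^{-1/(C't)}$.
\item Almost surely the following holds for all large $m\in\N$. A pin which is in $B(0,m^2)$ at a time $s\in[-m,m]$ stays within distance $1$ of that position during $[s-m^{-1/2},s+m^{-1/2}]$. All trajectories are defined on $\R$. For the pins starting in a unit cube, the maximal displacement during a bounded time interval has all moments.
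\item $\PP$ is ergodic under spatial translations.
\end{enumerate}
\end{lemma}
\begin{proof}
For $F=\langle f,\cdot\rangle$ the function $\nabla F\cdot\nabla F$ is bounded. The Lyons--Zheng decomposition \cite[Theorem 5.7.1]{FOT94} writes the increments of $F(\gamma_s)$ by means of a forward and a backward martingale, here with quadratic variations at most $C't$. Hence
\begin{equation}\label{eqn:LZ}
\PP\Big(\sup_{0\leq s\leq t}|\langle f,\gamma_s\rangle-\langle f,\gamma_0\rangle|\geq\lambda\Big)\leq C'\mathrm e^{-\lambda^2/(C't)},
\end{equation}
with $C'$ depending also on $f$. Choose $f$ with $1_{B(y,\delta'/4)}\leq f\leq1_{B(y,\delta'/2)}$. If a pin travels between $B(y,\delta'/4)$ and $\partial B(y,\delta'/2)$, then $\langle f,\gamma_s\rangle$ takes both values $1$ and $0$, because there is no room for a second pin. Covering the unit cube gives (i).

By (i), the first assertion of (ii) fails for a given $m$ with probability at most $C'm^8\mathrm e^{-\sqrt m/C'}$. If it holds and $m$ is large, a pin visiting $B(0,m)$ during $[-m,m]$ moves by at most $2m^{3/2}+1$ in this time. This proves (ii).

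Let $F,G\in D(\E)$ be bounded and let $G^y$ be the translate of $G$ by $y$. Differentiating $s\mapsto P_{t-s}(P_sF\,P_sG^y)$ in the weak sense we obtain
$$
\|P_t(FG^y)-P_tF\,P_tG^y\|_{L^1(\mu)}\leq2\int_0^t\|\nabla P_sF\cdot\nabla(P_sG)^y\|_{L^1(\mu)}\,ds.
$$
The integrand is bounded by $\E(F,F)^{1/2}\E(G,G)^{1/2}$. It tends to $0$ as $|y|\to\infty$, since local functions are dense in $D(\E)$. By induction on the number of times, all finite dimensional distributions of $\PP$ inherit the mixing property of $\mu$. This implies (iii).
\end{proof}

\subsection{The tagged particle and its environment}
Let $\PP_a$ be the Palm measure of $\PP$ for a pin $o$ of species $a$ at the origin at time $0$. The \emph{tagged particle process} is $X_t:=x_o(t)$, and the \emph{environment process} is $\eta_t:=\gamma_t-X_t$.

The trajectories define translation covariant bijections between the pins at any two times, and such bijections preserve Palm measures. Hence the joint law of $(\eta_t)$ and the increments of $(X_t)$ is invariant under time shifts and time reversal, and $\eta_t$ has law $\mu_a$. By the Campbell formula and the Markov property of $(\gamma_t)$, the past and the future of this pair are conditionally independent given $\eta_t$.

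For $e\in\R^3$ and $F\in L^2(\mu_a)$ we define
\begin{gather*}
V(t):=\EE_a(e\cdot X_t)^2,\qquad\chi_T(\eta):=\EE_a[e\cdot X_T\,|\,\eta_0=\eta],\\
q_t(e,F):=\EE_a\big(e\cdot X_t+F(\eta_t)-F(\eta_0)\big)^2.
\end{gather*}
By Lemma \ref{lem:speed}(ii), $\chi_T$ has all moments. For $T,t\geq0$ we have
\begin{equation}\label{eqn:identity}
V(2T+t)-V(2T)=q_t(e,\chi_T).
\end{equation}
Indeed, condition on the process during $[0,t]$. The increments of $e\cdot X$ over $[-T,0]$ and $[t,t+T]$ are then independent, with means $-\chi_T(\eta_0)$ and $\chi_T(\eta_t)$. So $V(2T+t)=q_t(e,\chi_T)+2(V(T)-\|\chi_T\|^2_{L^2(\mu_a)})$, and we subtract the case $t=0$. In particular, $V$ is nondecreasing.

\begin{lemma}\label{lem:energy}
Let $F\in L^4(\mu_a)$ and assume that $Q:=\limsup_{t\to0}q_t(e,F)/(2t)<\infty$. For a pin $i$ of species $a$ set $G_i:=e\cdot x_i+F(\gamma-x_i)$. Then almost every section of $G_i$, for a pin $i$ in $\Lambda$, lies in $H^1_{loc}(O)$, and
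$$
\int|\nabla_{x_o}G_o|_2^2\,d\mu_a\leq Q.
$$
\end{lemma}
\begin{proof}
Let $f$ be smooth with $1_{B(0,2\delta')}\leq f\leq1_{B(0,3\delta')}$, and set $A:=\sum_if(x_i)G_i$. All sums are over pins of species $a$. Then
$$
A(\gamma_t)-A(\gamma_0)=\sum_if(x_i(0))\big(G_i(t)-G_i(0)\big)+\sum_i\big(f(x_i(t))-f(x_i(0))\big)G_i(t).
$$
The first sum has at most one nonzero term, so its second moment is $O(t)$. Since $A\in L^4(\mu)$, the event that a pin visiting $B(0,1)$ moves by $\delta'$ contributes $o(t)$ to the second moment of the left-hand side, by Lemma \ref{lem:speed}(i). Outside this event the second sum has at most one nonzero term. It is then bounded by $|\langle f,\gamma_t\rangle-\langle f,\gamma_0\rangle|\sum_{|x_i(t)|\leq1}|G_i(t)|$, whose second moment is $O(t)$ by \eqref{eqn:LZ} and H\"older's inequality. Hence $\EE(A(\gamma_t)-A(\gamma_0))^2=O(t)$, which means that $A\in D(\E)$. As $A=G_i$ when $x_i\in B(0,2\delta')$, the first assertion follows by translation.

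Let $\Psi$ be the indicator that $B(0,\delta')$ contains a pin of species $a$. By Fukushima's decomposition \cite[Section 5.2]{FOT94} and the preceding remarks,
$$
\int\Psi\,\nabla A\cdot\nabla A\,d\mu=\lim_{t\to0}\frac1{2t}\EE\big[\Psi(\gamma_0)(A(\gamma_t)-A(\gamma_0))^2\big]\leq\rho\vol(B(0,\delta'))\,Q.
$$
The left-hand side is at least $\rho\vol(B(0,\delta'))\int|\nabla_{x_o}G_o|_2^2\,d\mu_a$.
\end{proof}

\section{Ergodicity and an invariance principle at low activity}\label{sec:low}

By Poisson domination there is an absolute constant $z_0>0$ such that for $z\leq z_0$ condition \eqref{eqn:small} and the following two statements hold. First, Lemma \ref{lem:walls} applies to the set $\mathcal B$ of lattice points having a pin within distance $10R+3$. Second, the component at a given point of the open $3R$-neighborhood of the positions has a diameter with all moments. In this section we assume $z\leq z_0$.

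Let $\mathcal V(\gamma)$ be the set of points at distance more than $R$ from all positions. No pin is within distance $10R$ of $\W$, so $\W\subset\mathcal V(\gamma)$. Hence $\mathcal V(\gamma)$ a.s.~has exactly one unbounded component $\mathcal V_\infty(\gamma)$.

\begin{lemma}\label{lem:ergodic}
The environment process is ergodic under $\PP_a$.
\end{lemma}
\begin{proof}
Let $F$ be the indicator of an invariant set, so that $q_t(0,F)=0$. An $H^1_{loc}$-function with values in $\{0,1\}$ is locally constant. By Lemma \ref{lem:energy}, almost every section of $F(\gamma-x_i)$ is therefore a.e.~constant on each component of $O$. In particular, by \eqref{eqn:palm}, the function $x\mapsto F((\gamma-x)\cup\{o\})$ is a.e.~constant on $\mathcal V_\infty(\gamma)$ for $\mu$-a.e.~$\gamma$. Its value is a translation invariant function of $\gamma$, hence a.s.~equal to a number $F_\infty$.

Now let $i$ be any pin of species $a$ in a typical configuration, and let $U$ be the component of $\R^3\setminus\W$ containing it. We remove the finitely many pins in $U$ one at a time, in order of decreasing height. Each slides along its handle until its position reaches $\partial U$. It meets no pin in $U$ by Lemma \ref{lem:slide}, and the other pins have distance at least $10R$ from $U$. It then travels along $\W$ to a parking place in $\W$. The parking places are chosen far from $U$ and from each other, and a pin already parked at $p$ is bypassed along $\partial B(p,2R)$.

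In the end $x_i$ lies in the set $\mathcal V_\infty$ of the other pins, and this remains true after a small perturbation of the pins in any given cube. So for a large cube $\Lambda$, the component of $O$ containing the initial configuration has a nonempty open subset on which $F(\gamma-x_i)=F_\infty$ a.e. It follows that $F=F_\infty$ holds $\mu_a$-a.s.
\end{proof}

\begin{lemma}\label{lem:lower}
$V(t)\geq t|e|_2^2/C'$ for all $t\geq0$.
\end{lemma}
\begin{proof}
Let $\zeta(x):=\min\{1,(3-\dist(x,\gamma)/R)^+\}$. Where $\zeta(x)>0$, let $b(x)$ be the barycenter of the positions in the component of $\{\zeta>0\}$ containing $x$. The stationary vector field
$$
J(x):=e-\tfrac12\operatorname{curl}\big(\zeta(x)\,e\times(x-b(x))\big)
$$
is divergence free, has mean $e$ and satisfies $\int|J(0)|_2^2d\mu\leq C'|e|_2^2$. It vanishes within distance $2R$ of the positions.

Let $F$ be as in Lemma \ref{lem:energy} and set $G(x):=e\cdot x+F((\gamma-x)\cup\{o\})$ for $x\in\mathcal V(\gamma)$. Multiply $G(x)-e\cdot x$ by a stationary Lipschitz cutoff which vanishes within distance $3R/2$ of the positions and equals $1$ beyond distance $2R$. The product is a stationary field which is square integrable together with its gradient. This gradient is orthogonal to $J$ in $L^2(\mu)$. Using \eqref{eqn:palm} we get
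$$
|e|_2^2=\int J(0)\cdot\nabla G(0)\,d\mu\leq C'|e|_2\,Q^{1/2}.
$$
If $V$ is differentiable at $2T$, then by \eqref{eqn:identity} we may take $F=\chi_T$, and $Q=V'(2T)/2$. So the nondecreasing function $V$ satisfies $V'\geq|e|_2^2/C'$ almost everywhere.
\end{proof}

\begin{theorem}\label{thm:low}
Let $z\leq z_0$. Under $\PP_a$ the processes $(\lambda^{-1}X_{\lambda^2t})_{t\geq0}$ converge weakly in $C([0,\infty);\R^3)$, as $\lambda\to\infty$, to a Brownian motion with a constant positive definite covariance matrix.
\end{theorem}
\begin{proof}
We argue as in \cite{DeM89}. Time reversal gives, for $F\in L^2(\mu_a)$,
$$
\int\chi_1F\,d\mu_a=\tfrac12\EE_a\big[e\cdot X_1\,(F(\eta_0)-F(\eta_1))\big]\leq\tfrac12V(1)^{1/2}q_1(0,F)^{1/2}.
$$
This is the $H_{-1}$-condition for the reversible chain $(\eta_k)_{k\in\Z}$. The chain is ergodic by Lemma \ref{lem:ergodic} and the spectral theorem. By \cite[Theorem 1.3]{KV86}, $\sum_{0\leq k<N}\chi_1(\eta_k)$ is a martingale with stationary square integrable increments plus a remainder. The remainder is $o(\sqrt N)$ in $L^2$, and its maximum up to $N$ is $o(\sqrt N)$ in probability. The difference $e\cdot X_N-\sum_{0\leq k<N}\chi_1(\eta_k)$ is also such a martingale.

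The pieces of the process over the intervals $[k,k+1]$ are conditionally independent given the chain, so they form an ergodic sequence. The invariance principle for martingales therefore applies. The oscillation of $X$ between integer times is negligible by Lemma \ref{lem:speed}(ii). The limiting variance in direction $e$ is $\lim_NV(N)/N$, which is positive by Lemma \ref{lem:lower}.
\end{proof}

\section{Conserved quantities at high activity}\label{sec:conserved}

\subsection{Chains}
For $y\in\R^3$ let $\pi_a(y):=(y_1-ay_3,y_2)$ be the projection along $w_a$. The first components of $\pi_+(y)$ and $\pi_-(y)$ have mean $y_1$ and differ by $2y_3$. Thus
\begin{equation}\label{eqn:proj}
|y|\leq\max\{|\pi_+(y)|,|\pi_-(y)|\}.
\end{equation}
We say that the pin $i$ \emph{threads} the pin $k$ at the cell $c$ if $y:=x_i-x_k$ satisfies $0<y_3<60$ and $\pi_{a_i}(y)\in c$. This means that the handle of $i$ passes through that cell of the head of $k$. We call $y_3$ the height of the threading. Two observations hold for distinct pins in an admissible configuration.
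\begin{enumerate}
\item[(T1)] Two pins with horizontal distance at most $20$ have different heights. Otherwise their heads would intersect.
\item[(T2)] If $0\leq y_3\leq60$ and $|\pi_{a_i}(y)|\leq20$, then $\pi_{a_i}(y)$ lies in a cell and $y_3>0$. Consequently, during a continuous motion a threading can appear or disappear only at height $60$, and it cannot change its cell.
\end{enumerate}

\begin{definition}
A \emph{slot} is a pair $(k,c)$ of a pin and a cell. Its \emph{cotter} of species $a$ is the lowest pin of species $a$ threading $k$ at $c$, if there is one. It is unique by (T1). A slot \emph{holds} a pin $j$ if both its cotters exist and thread $j$.

A \emph{chain} is a finite or infinite sequence of slots $(k_m,c_m)$, $m=0,1,\dots$, each having both cotters, such that $k_{m+1}$ is a cotter of $(k_m,c_m)$ and $(k_{m+1},c_{m+1})$ holds both cotters of $(k_m,c_m)$. A slot is \emph{locked} if it is the first slot of an infinite chain.
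\end{definition}

\begin{proposition}\label{prop:conserved}
The following holds $\PP$-a.s. If at some time a slot is locked and holds a pin $j$, then at all times it is locked and holds $j$, with the same cotters and through the same cells. The positions of the cotters relative to $j$ vary by at most $3\eps$.
\end{proposition}
\begin{proof}
Let $(k_m,c_m)_{m\geq0}$ be an infinite chain at time $t_0$ whose first slot holds $j$. By time reversal it suffices to consider times $t\geq t_0$. \emph{Level} $0$ consists of the threadings of $k_0$ and $j$ by the cotters of slot $0$. For $m\geq1$, level $m$ consists of the four threadings of the cotters of slot $m-1$ by those of slot $m$. All cotters refer to time $t_0$. Let $\tau_m\in(t_0,\infty]$ be the first time at which a threading of level $m$ reaches height $60$.

Consider a threading of level $m$, say of $l$ by the pin $i$ of species $a$. Let $i'$ and $i''$ be the cotters of species $-a$ of the slots $m$ and $m+1$. Then
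$$
\pi_{-a}(x_i-x_l)=\pi_{-a}(x_{i'}-x_l)+\pi_{-a}(x_{i''}-x_{i'})-\pi_{-a}(x_{i''}-x_i).
$$
By (T2), up to time $\min\{\tau_m,\tau_{m+1}\}$ each of the three terms on the right stays in the closure of a fixed cell, and so does $\pi_a(x_i-x_l)$. Up to that time the height of the threading is therefore at most $(60+20)/2=40$, and by \eqref{eqn:proj} the vector $x_i-x_l$ varies by at most $3\eps$.

Suppose that $\tau_{m_0}<\infty$ for some $m_0$. It follows inductively that $\tau_{m+1}<\tau_m$ for all $m\geq m_0$, and that one of the pins of level $m$ moves by at least $10$ during $[\tau_{m+1},\tau_m]$. At time $\tau_{m+1}$ the levels $m_0,\dots,m$ are intact. So at that time this pin is within distance $C(m+1)$ of $k_{m_0}$, whose trajectory is bounded on $[t_0,\tau_{m_0}]$. Lemma \ref{lem:speed}(ii) gives $\tau_m-\tau_{m+1}\geq m^{-1/2}$ for all large $m$. This contradicts $\tau_m>t_0$.

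Hence all these threadings persist. Another pin can enter the cell $c_m$ of $k_m$ only at height $60$, and by (T1) no pin in this cell can pass the cotter of its own species. So the cotters remain the lowest pins, and the sequence remains a chain.
\end{proof}

We define a graph $\G$ on the pins by drawing an edge from $k$ to $j\neq k$ whenever a locked slot $(k,c)$ holds $j$. The edge is labelled by its direction, by $c$ and by the two cells $c^\pm$ at which the cotters thread $j$. Graph distances ignore directions. We have $\pi_a(x_j-x_k)\in c-c^a$. By \eqref{eqn:proj},
\begin{equation}\label{eqn:label}
|x_j-x_k|\leq40,\quad\mbox{and $x_j-x_k$ is within $\eps$ of a vector determined by the label.}
\end{equation}
The \emph{core} is the set of pins in infinite components of $\G$. By Proposition \ref{prop:conserved}, the labelled graph and the core do not change in time.

\subsection{Geometry of the conserved graph}
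Divide $\R^3$ into cubes of side $\eps/20$. Let now $\mathcal B$ be the set of lattice points within distance $300$ of one of these cubes in which some species is missing. Any finite $A\subset\Z^3$ has a subset of at least $\sharp A/C$ points with mutual distances larger than $700$. By Lemma \ref{lem:gibbs}(iii) and \eqref{eqn:palm}, for large $z$ the event $A\subset\mathcal B$ has probability at most
$$
2\big(Cn^3\exp(-z(\eps/20)^3/2)\big)^{\sharp A/C}
$$
under $\mu$ and under $\mu_a$. So there is $z_1=z_1(n)>z_0$, independent of $\delta$, such that Lemma \ref{lem:walls} applies for $z\geq z_1$. From now on we assume $z\geq z_1$, together with \eqref{eqn:small}.

Every point within distance $200$ of $\W$ has pins of both species within distance $\eps/20$. Let $\mathcal N$ be the set of points within distance $100$ of $\W$.

\begin{lemma}\label{lem:locked}
If $x_k\in\mathcal N$, then every slot $(k,c)$ is locked, and its cotters are within distance $\eps$ of $x_k+(\bar c,0)$. Two pins in $\mathcal N$ at distance at most $5$ are adjacent in $\G$. All pins in $\mathcal N$ belong to the core.
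\end{lemma}
\begin{proof}
Let first $x_k$ be within distance $150$ of $\W$. There are pins of both species within distance $\eps/20$ of $x_k+(\bar c,\eps/10)$, and they thread $k$ at $c$. So both cotters exist, their threadings have height at most $3\eps/20$, and they are within distance $\eps$ of $x_k+(\bar c,0)$. By (T2) it follows that
\begin{equation}\label{eqn:holds}
\mbox{if $|\bar c|\leq1$, then $(k,c)$ holds every pin in $B(x_k,5)$ which is not higher than $k$.}
\end{equation}

Let $x_{k_0}\in\mathcal N$ and let $c_0$ be any cell. We construct a chain, always taking for $k_{m+1}$ the higher cotter of $(k_m,c_m)$. Translating a curve from Lemma \ref{lem:walls}(ii), we obtain a curve $(g(s),s)$ which starts at $x_{k_1}$ and stays within distance $130$ of $\W$. For $m\geq1$ let $b_m\in\R^2$ be the horizontal vector from $x_{k_m}$ to this curve, and choose $c_m$ with $|\bar c_m-b_m|\leq\eps/2$. Then $b_1=0$, and inductively $|b_{m+1}|\leq\eps/2+\eps+\eps\leq3\eps$. So the construction never stops, and $|\bar c_m|\leq1$. By \eqref{eqn:holds} it produces a chain.

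The second assertion now follows from \eqref{eqn:holds}. The third follows from the second, by choosing pins along a curve which leads to $\W$ and then to infinity within $\W$.
\end{proof}

Let $\rho_*>0$ be the intensity of the core and $\Xi:=\rho_*^{-1}\sum_{i\in\mathrm{core}}\delta_{x_i}$. We write $\int\dots\Xi(di)$ for the correspondingly normalized sums over core pins. An event depending on a scale $\ell$ is called \emph{negligible} if its probability is $O(\ell^{-p})$ for every $p$.

\begin{lemma}\label{lem:regular}
There is an absolute constant $K\geq1$ such that under $\mu$, outside a negligible event, the following holds.
\begin{enumerate}
\item The pins in a given unit cube, their marks, their labelled edges and their membership in the core agree with a function of the part of $\Pi$ within distance $\ell$ of that cube.
\item Any two core pins $i,j$ in $B(0,\ell^2)$ have graph distance at most $K\max\{|x_i-x_j|,\ell\}$.
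\item $|\Xi(Q)-\vol(Q)|\leq\ell^{8/5}$ for all axis parallel boxes $Q\subset B(0,\ell^2)$ with sides at most $\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use Lemma \ref{lem:walls}(iii) with $r=2\ell^2$ and $h=\ell^{1/4}$. Consecutive pins of a chain, or of a path in $\G$, have distance at most $80$. So a chain or path starting in $B(0,\ell^2)$ visits $\mathcal N$ before it has moved by $Ch$. By Lemma \ref{lem:locked}, a chain can be continued forever from its first slot in $\mathcal N$, and a path visiting $\mathcal N$ lies in the core. Thus, for large $\ell$, a slot in this region is locked if and only if it starts a chain reaching distance $\ell/10$. Likewise a pin is in the core if and only if it starts a path reaching distance $\ell/10$. Together with Lemma \ref{lem:gibbs}(ii) this gives (i).

A core pin starts an infinite self-avoiding path, which reaches $\mathcal N$ after at most $C'h^3\leq\ell$ steps. From there we follow the curves of Lemma \ref{lem:walls}(iii), using Lemma \ref{lem:locked} to advance by a unit length per edge. This proves (ii).

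For (iii) we apply (i) at the scale $\ell^{1/20}$. Outside a negligible event, $\Xi(Q)$ is then a sum of $O(\ell^{3-3/20})$ terms of size $O(\ell^{3/20})$, which can be divided into $C$ families of independent terms. Since $3/2+3/40<8/5$, Hoeffding's inequality shows that a deviation by $\ell^{8/5}/2$ is negligible. We take a union bound over the boxes with corners in $\ell^{-1}\Z^3$ and use monotonicity in $Q$.
\end{proof}

\section{Localization of the tagged particle}\label{sec:localization}

\subsection{Comparison of two configurations with the same graph}
From now on we assume $\eps\leq1/(240K)$. The marks of Lemma \ref{lem:gibbs}(ii) serve as names for the pins. Let $\mu_*$ be the Palm measure of the core, with root $o$. For a core pin $i$, let $\G_\ell(i)$ be the labelled graph, rooted at $i$, which is spanned by the pins within graph distance $12K\ell$ of $i$. It records names and labels, but no positions.

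For a vertex $j$ of $\G_\ell(o)$, let $y_{oj}$ be the conditional expectation of $x_j-x_o$ under $\mu_*$ given $\G_\ell(o)$. This is a function of the rooted graph and the vertex. Applying the same function to $\G_\ell(i)$ defines $y_{ij}$. We set
$$
\Delta_{ij}:=x_j-x_i-y_{ij}
$$
for $j$ in $\G_\ell(i)$, and $\Delta_{ij}:=0$ otherwise. By \eqref{eqn:label},
\begin{equation}\label{eqn:apriori}
|\Delta_{ij}|\leq24K\eps\ell\leq\ell/10.
\end{equation}
The size of these errors is measured by
$$
Z_i:=\Big(\ell^{-3}\int_{B(x_i,\ell)}|\Delta_{ij}|^8\,\Xi(dj)\Big)^{1/8},\qquad\sigma(\ell):=\|Z_o\|_{L^8(\mu_*)}.
$$
By the hard core, $Z_i\leq C'\ell$ for $\ell\geq1$.

An \emph{$L$-coupling} is a pair $(\gamma,\gamma')$ of marked configurations, each with law $\mu_*$, which have the same graph $\G_L(o)$. Primed symbols refer to $\gamma'$. For the vertices of $\G_L(o)$ we set $u_j:=x_j'-x_j$. Then $u_o=0$, and by \eqref{eqn:label}
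\begin{equation}\label{eqn:aprioriu}
|u_j|\leq24K\eps L\leq L/10.
\end{equation}

Let $\ell$ be large and $2\ell\leq L\leq\ell^{3/2}$. We translate both configurations by the same independent uniform vector from $B(0,\ell/10)$. By the Campbell formula, each of them then has the bounded density $\Xi(B(0,\ell/10))/\vol(B(0,\ell/10))$ with respect to $\mu$. Let $\Omega_\ell$ be the event that both satisfy (ii) and (iii) of Lemma \ref{lem:regular}. Its complement is negligible, uniformly in the coupling, and on $\Omega_\ell$ both densities are at most $2$. In what follows we work on $\Omega_\ell$, and $\|\cdot\|_p$ denotes the $L^p$-norm on this event.

A core pin $i$ lying in $B(0,5L)$ in one of the configurations has graph distance at most $6KL$ from $o$. Hence it occurs in both, with the same graph $\G_\ell(i)$. For such $i$ and all $j$ in $\G_\ell(i)$, in particular for all core pins $j$ in $B(x_i,\ell)$, we get
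\begin{equation}\label{eqn:difference}
u_j-u_i=\Delta'_{ij}-\Delta_{ij}.
\end{equation}
We define
\begin{align*}
\mathcal Z&:=\Big(L^{-3}\int_{B(0,5L)}Z_i^8\,\Xi(di)\Big)^{1/8}+\Big(L^{-3}\int_{B(0,5L)}(Z_i')^8\,\Xi'(di)\Big)^{1/8},\\
\mathcal U&:=\Big(L^{-3}\int_{B(0,5L)}|u_i|^8\,\Xi(di)\Big)^{1/8}.
\end{align*}
The Campbell formula, \eqref{eqn:apriori} and \eqref{eqn:aprioriu} give
\begin{equation}\label{eqn:ZU}
\|\mathcal Z\|_8\leq C\sigma(\ell),\qquad\mathcal Z+\mathcal U\leq C\eps L.
\end{equation}
Fix a smooth even probability density $\varphi$ supported in $B(0,1/10)$, let $\varphi_\ell:=\ell^{-3}\varphi(\cdot/\ell)$, and set
$$
\bar u(y):=\int(\varphi_\ell*\varphi_\ell)(y-x_j)\,u_j\,\Xi(dj),\quad y\in B(0,4L).
$$
The following lemma is the main step. It says that, up to quadratic and other small errors, $\nabla\bar u$ is the difference of two centered fields, each of which depends on only one of the configurations.

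\begin{lemma}\label{lem:comparison}
Let $\vartheta$ be a bounded deterministic vector field supported in $B(0,3L)$. Then $\int(\vartheta\cdot\nabla)\bar u\,dy=I_1+I_2$, where
\begin{align*}
\|I_1\|_8&\leq C\ell^{1/2}\|\vartheta\|_{L^2(\R^3)}\,(\sigma(\ell)+1),\\
|I_2|&\leq CL^3\|\vartheta\|_{L^\infty(\R^3)}\big(\ell^{-2}\mathcal Z(\mathcal Z+\mathcal U)+L\ell^{-12/5}\big).
\end{align*}
\end{lemma}
\begin{proof}
We introduce the matrices
$$
A_i:=\int\Delta_{ij}\otimes\nabla\varphi_\ell(-y_{ij})\,\Xi(dj),\qquad T(y):=\int\varphi_\ell(y-x_i)A_i\,\Xi(di),
$$
where $j$ runs over $\G_\ell(i)$, and set $I_1:=\int(T'-T)\vartheta\,dy$. By \eqref{eqn:apriori} only pins $j$ in $B(x_i,\ell/5)$ contribute to $A_i$. So for $i$ in $B(0,5L)$ we have $|A_i|\leq CZ_i/\ell$, and likewise for $\gamma'$.

\emph{The bound on $I_2$.} If $g$ is smooth and supported in a cube of side $\ell$ contained in $B(0,\ell^2)$, then Lemma \ref{lem:regular}(iii) and integration by parts give
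\begin{equation}\label{eqn:quadrature}
\Big|\int g\,d\Xi-\int g\,dx\Big|\leq\ell^{8/5}\|\partial_1\partial_2\partial_3g\|_{L^1(\R^3)}.
\end{equation}
Let $|y|\leq3L$. We apply this to $g(x)=\varphi_\ell(y-x)\nabla\varphi_\ell(x-x_j)$, and to $g(x)=\nabla\varphi_\ell(x_i-x)$, which has integral $0$. Using \eqref{eqn:aprioriu} we find that, up to an error of at most $CL\ell^{-12/5}$, $\nabla\bar u(y)$ equals
$$
\int\varphi_\ell(y-x_i)\int(u_j-u_i)\otimes\nabla\varphi_\ell(x_i-x_j)\,\Xi(dj)\,\Xi(di).
$$
In the inner integral we insert \eqref{eqn:difference} and replace $x_i-x_j$ by $-y_{ij}$. This turns it into $A_i'-A_i$. The kernel changes by at most $C\ell^{-5}|\Delta_{ij}|$, and all pairs involved have distance at most $3\ell/10$ in both configurations. So the inner integral changes by at most $C\ell^{-2}Z_i(Z_i+Z_i')$.

Finally we replace $\varphi_\ell(y-x_i)A_i'$ by $\varphi_\ell(y-x_i')A_i'$. The modulus of the difference has $dy$-integral at most $C\ell^{-2}|u_i|Z_i'$. We have now arrived at $T'(y)-T(y)$. All pins $i$ which contribute for some $|y|\leq3L$ lie in $B(0,4L)$ in both configurations. Summing the errors over these pins with H\"older's inequality gives the bound on $I_2$.

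\emph{The bound on $I_1$.} Since the densities are at most $2$ on $\Omega_\ell$, it suffices to bound $\int T\vartheta\,dy$ in $L^8(\mu)$. Given $\G_\ell(o)$, the $y_{oj}$ are constants and the $\Delta_{oj}$ are centered. Hence
$$
\int T(y)\,d\mu=\int A_o\,d\mu_*=0.
$$
The bound on $A_i$, Jensen's inequality and the Campbell formula give $\|T(y)\|_{L^8(\mu)}\leq C(\sigma(\ell)+1)/\ell$. Here negligible events do not matter, since $|T|\leq C'$.

Divide $\R^3$ into cubes $Q$ of side $\ell$ and let $Y_Q:=\int_QT\vartheta\,dy$. Then
$$
\|Y_Q\|_{L^8(\mu)}\leq C\ell^{1/2}\|\vartheta\|_{L^2(Q)}(\sigma(\ell)+1).
$$
The variable $Y_Q$ depends only on the data of Lemma \ref{lem:regular}(i) within distance $C\ell$ of $Q$. Let $\widetilde Y_Q$ be its conditional expectation given the part of $\Pi$ within a larger distance $C\ell$ of $Q$. Then $\|Y_Q-\widetilde Y_Q\|_{L^8(\mu)}=O(\ell^{-p})\|\vartheta\|_{L^2(Q)}$ for every $p$. The $\widetilde Y_Q$ are centered and can be divided into $C$ families of independent variables. The Marcinkiewicz--Zygmund inequality yields
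$$
\Big\|\sum_Q\widetilde Y_Q\Big\|_{L^8(\mu)}\leq C\Big(\sum_Q\|Y_Q\|_{L^8(\mu)}^2\Big)^{1/2},
$$
which completes the proof.
\end{proof}

We apply this lemma twice. The first application improves the linear bound \eqref{eqn:apriori} to a small power.

\begin{lemma}\label{lem:power}
There is an absolute constant $n_0$ such that $\sigma(\ell)=O(\ell^{1/100})$ whenever $n\geq n_0$.
\end{lemma}
\begin{proof}
Let $L=M\ell$, with a constant $M\geq2$ to be chosen. Let $\gamma$ and $\gamma'$ be conditionally independent given $\G_L(o)$. Then the error $\Delta_{oj}$ at scale $L$ is the conditional expectation of $-u_j$ given $\gamma$. By Jensen's inequality, for large $\ell$,
\begin{equation}\label{eqn:jensen}
\sigma(L)\leq\Big\|\Big(L^{-3}\int_{B(0,2L)}|u_i|^8\,\Xi(di)\Big)^{1/8}\Big\|_8+1.
\end{equation}
Let $\tilde u:=\varphi_\ell*\bar u$ and $|y|\leq2L$. For a core pin $i$ in $B(y,\ell/10)$, \eqref{eqn:difference} and \eqref{eqn:quadrature} give
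\begin{equation}\label{eqn:localpart}
|u_i-\tilde u(y)|\leq C(Z_i+Z_i')+CL\ell^{-7/5}.
\end{equation}
The last term tends to $0$ as $\ell\to\infty$. Taking $i=o$ and $y=0$ we get $\|\tilde u(0)\|_8\leq C(\sigma(\ell)+1)$.

Integrate $\nabla\tilde u$ along the polygon from $0$ to $\xi$ to $y$, and average over $\xi\in B(0,2L)$. This gives $\tilde u(y)-\tilde u(0)=\int(\vartheta\cdot\nabla)\bar u$ with a field $\vartheta$ supported in $B(0,3L)$ such that
$$
|\vartheta(x)|\leq C(\ell+|x|)^{-2}+C(\ell+|x-y|)^{-2}.
$$
Hence $\|\vartheta\|_{L^\infty}\leq C\ell^{-2}$. Since the dimension is three, also $\|\vartheta\|_{L^2}\leq C\ell^{-1/2}$, independently of $M$. Lemma \ref{lem:comparison} and \eqref{eqn:ZU} imply
$$
\|\tilde u(y)-\tilde u(0)\|_8\leq C(\sigma(\ell)+1)+C\eps M^4\sigma(\ell)+CM^4\ell^{-2/5}.
$$

Cover $B(0,2L)$ by $CM^3$ cubes $B(y,\ell/10)$. Each has $\Xi$-mass at most $C\ell^3$. From \eqref{eqn:jensen}, \eqref{eqn:localpart} and \eqref{eqn:ZU} we obtain an absolute constant $C_0\geq1$, independent of $M$, such that
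$$
\sigma(M\ell)+1\leq C_0(1+\eps M^4)(\sigma(\ell)+1)
$$
for all large $\ell$. Choose $M:=(2C_0)^{100}$ and $n_0\geq\max\{M^4,240K\}$. Then $\sigma(M\ell)+1\leq M^{1/100}(\sigma(\ell)+1)$ for large $\ell$. As $\sigma$ is locally bounded on $[1,\infty)$, the assertion follows by iteration.
\end{proof}

\subsection{Bounded mean square displacement}
Let $n\geq n_0$. We attach independent uniform marks to the trajectories and denote by $\PP_*$ the Palm measure of $\PP$ for a core pin. Since the core is conserved, $\eta_t$ has law $\mu_*$ under $\PP_*$ for every $t$. We write $d_j(t):=x_j(t)-x_j(0)$.

\begin{lemma}\label{lem:core}
$\sup_t\EE_*|X_t|^4<\infty$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:conserved}, $(\eta_0,\eta_t)$ is an $L$-coupling for every $L$, and $u_j=d_j(t)-X_t$. All bounds below are uniform in $t$. Let
$$
b_L:=\int\varphi_L(x_j-x_o)\,u_j\,\Xi(dj).
$$
By \eqref{eqn:label}, $|u_j|$ is at most $2\eps$ times the graph distance of $j$ from $o$. Lemma \ref{lem:regular}(ii), applied at all scales beyond $L$, shows that $b_L$ has $L^8(\PP_*)$-norm $O(L)$. So negligible events may be discarded when $b_{2L}-b_L$ is estimated in $L^4(\PP_*)$.

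Let $L$ be large and $\ell:=L^{9/10}$. The function $g:=\varphi_{2L}-\varphi_L$ equals $-\operatorname{div}\vartheta$, where $\vartheta(x):=\int_L^{2L}x\,\varphi_s(x)\,ds/s$. This field is supported in $B(0,L)$ and bounded by $CL^{-2}$. We have
$$
\int(\vartheta\cdot\nabla)\bar u\,dy=\int(g*\varphi_\ell*\varphi_\ell)(x_j)\,u_j\,\Xi(dj).
$$
Since $|x_o|\leq\ell/10$, the kernel on the right differs from $g(x_j-x_o)$ by at most $C\ell L^{-4}$. So this integral differs from $b_{2L}-b_L$ by at most $C\,\mathcal U\ell/L$.

Identity \eqref{eqn:difference} at scale $6L$, with $i=o$, gives $\|\mathcal U\|_8\leq C\sigma(6L)$. Lemmas \ref{lem:comparison} and \ref{lem:power} now yield
$$
\|b_{2L}-b_L\|_4=O\Big((\ell/L)^{1/2}L^{1/100}+L^{1+2/100}\ell^{-2}+L^2\ell^{-12/5}+(\ell/L)L^{1/100}\Big)=O(L^{-1/25}).
$$
Summing over $L=2^k$, we see that $b_{2^k}$ is bounded in $L^4(\PP_*)$, uniformly in $k$ and $t$.

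Fix $t$ and let $L\to\infty$. By Lemma \ref{lem:speed}(iii) and the ergodic theorem, $b_L\to\EE_*[X_t]-X_t$ almost surely. Stationarity and time reversal give $\EE_*[X_t]=0$. Fatou's lemma completes the proof.
\end{proof}

\begin{theorem}\label{thm:high}
Let $n\geq n_0$ and $z_1(n)\leq z\leq1/(3v)$. Then $\sup_t\EE_a|X_t|^2<\infty$ for both species. There is $\chi\in L^2(\mu_a;\R^3)$ such that
\begin{equation}\label{eqn:rest}
X_t+\chi(\eta_t)=\chi(\eta_0)\quad\mbox{$\PP_a$-a.s., for every $t$.}
\end{equation}
The process $(\gamma_t)_{t\in\R}$ is not ergodic under $\PP$.
\end{theorem}
\begin{proof}
We first show that a pin outside the core is enclosed by core pins. Construct $\W$ from $\gamma_0$ under $\PP_a$, and suppose that $o$ is not in the core. Then $0\notin\W$ by Lemma \ref{lem:locked}. Let $U$ be the component of $\R^3\setminus\W$ containing $0$. By Lemma \ref{lem:walls}(iii), $\diam U$ has all moments. Let $p:=(0,0,3)$. For $y\in\partial U$ define weights $\lambda_k(y)$ proportional to $(1-|x_k(0)-y-p|)^+$ and summing to $1$, and set
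$$
\psi_s(y):=y+\sum_k\lambda_k(y)\,d_k(s).
$$
This map is continuous in $(s,y)$, and $\psi_0(y)=y$. The pins with $\lambda_k(y)>0$ lie in $\mathcal N$ at time $0$ and are mutually adjacent. By \eqref{eqn:label} their displacements differ by at most $2\eps$. Hence $|x_k(s)-\psi_s(y)-p|\leq1+2\eps$ for each of them.

Take such a pin $k$ and a cell $c$ with $|\bar c|\leq\eps$. By Lemma \ref{lem:locked} and Proposition \ref{prop:conserved}, the slot $(k,c)$ is always locked and its cotters always stay within distance $5\eps$ of $k$. If $X_s=\psi_s(y)$, they would be within distance $2$ of $X_s+p$. By (T2) the slot would then hold $o$, and $o$ would be in the core. Thus $\psi_s-X_s$ has no zero on $\partial U$ for any $s$.

By homotopy invariance, $\psi_t-X_t$ has Brouwer degree $1$ with respect to $U$. Therefore $X_t$ lies in the convex hull of $\psi_t(\partial U)$, and
$$
|X_t|\leq\diam U+\max\{|d_k(t)|\ |\ k\mbox{ in the core},\ |x_k(0)|\leq\diam U+4\}.
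$$
Exchanging the roles of $o$ and $k$ by the Campbell formula and using the hard core, we have for $r\geq1$
$$
\EE_a\sum_{k\in\mathrm{core},\ |x_k(0)|\leq r}|d_k(t)|^4\leq C'r^3\,\EE_*|X_t|^4.
$$
We split according to the integer part of $\diam U$ and apply the Cauchy--Schwarz inequality. Together with Lemma \ref{lem:core}, which also covers the event that $o$ is in the core, this proves the first assertion.

Consequently $V$ is bounded and nondecreasing, and $(\chi_T)_{T\geq0}$ is bounded in $L^2(\mu_a)$. By \eqref{eqn:identity}, $q_t(e,\chi_T)\to0$ as $T\to\infty$. Since $q_t(e,\cdot)$ is weakly lower semicontinuous, any weak limit point $\chi^e$ satisfies $q_t(e,\chi^e)=0$ for all $t\geq0$. Taking the three unit vectors for $e$ and using stationarity gives \eqref{eqn:rest}.

Thus for each pin $i$ of species $a$ the \emph{rest position} $x_i(t)+\chi(\gamma_t-x_i(t))$ is a.s.~the same at any two given times. The rest positions form a stationary point process of intensity $\rho$. Their number in a cube of volume $1/(2\rho)$ is a function of the configuration which is invariant under the dynamics. It is integer valued with mean $1/2$, hence not constant.
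\end{proof}

\section{A glass transition for the tagged particle process}\label{sec:last}

The constant $z_1(n)$ does not depend on $\delta$, whereas $v\to0$ as $\delta\to0$. So $z_2:=1/(3v)$ exceeds $z_1(n)$ for small $\delta$. Combining Proposition \ref{prop:finite}, Lemmas \ref{lem:gibbs} and \ref{lem:ergodic} and Theorems \ref{thm:low} and \ref{thm:high}, we arrive at the main result.

\begin{theorem}\label{thm:main}
There are absolute constants $n_0\in\N$ and $z_0>0$ with the following property. For every $n\geq n_0$ there is $z_1>z_0$ such that for all sufficiently small $\delta>0$ we have $z_2=1/(3v)>z_1$, and the Brownian pins with mesh size $1/n$ and thickness $\delta$ behave as follows.
\begin{enumerate}
\item The configuration space of any finite set of labelled pins is connected.
\item For $0<z\leq z_2$ the grand canonical Gibbs measure is unique and mixing, and the pressure is analytic in $z$.
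\item For $0<z\leq z_0$ the environment process of a tagged pin of either species is ergodic, and the diffusively rescaled tagged particle process converges weakly to a Brownian motion with positive definite covariance matrix.
\item For $z_1\leq z\leq z_2$ the tagged particle process of either species satisfies
$$
\sup_{t\geq0}\EE_a|X_t|^2<\infty.
$$
In particular the self-diffusion matrix vanishes. Every pin has a rest position which is a function of the present configuration and is conserved by the dynamics, and the equilibrium dynamics is not ergodic.
\end{enumerate}
\end{theorem}

\begin{remark}
By (i), every finite part of a typical configuration in (iv) can be assembled from widely separated pins by a continuous motion, and can be taken apart again once the other pins are removed. The arrest is therefore a property of the infinite system only. Moreover, for fixed $n$ and $z$ we have $zv\to0$ as $\delta\to0$. So the transition takes place in systems whose equilibrium state is arbitrarily close to that of an ideal gas.
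\end{remark}

\begin{thebibliography}{AMMSS18}

\bibitem[AMMSS18]{AMMSS18} E.~Abbe, L.~Massouli\'e, A.~Montanari, A.~Sly and N.~Srivastava, \emph{Group synchronization on grids}, Math. Stat. Learn. \textbf{1} (2018).

\bibitem[AKR98]{AKR98} S.~Albeverio, Yu.~G.~Kondratiev and M.~R\"ockner, \emph{Analysis and geometry on configuration spaces: the Gibbsian case}, J. Funct. Anal. \textbf{157} (1998).

\bibitem[BGS84]{BGS84} U.~Bengtzelius, W.~G\"otze and A.~Sj\"olander, \emph{Dynamics of supercooled liquids and the glass transition}, J. Phys. C \textbf{17} (1984).

\bibitem[BT18]{BT18} O.~Blondel and C.~Toninelli, \emph{Kinetically constrained lattice gases: tagged particle diffusion}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{54} (2018).

\bibitem[CFG11]{CFG11} F.~Conrad, T.~Fattler and M.~Grothaus, \emph{An invariance principle for the tagged particle process in continuum with singular interaction potential}, arXiv preprint (2011).

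\bibitem[DeM89]{DeM89} A.~De Masi, P.~A.~Ferrari, S.~Goldstein and W.~D.~Wick, \emph{An invariance principle for reversible Markov processes. Applications to random motions in random environments}, J. Stat. Phys. \textbf{55} (1989).

\bibitem[DDGHS10]{DDGHS10} N.~Dirr, P.~W.~Dondl, G.~R.~Grimmett, A.~E.~Holroyd and M.~Scheutzow, \emph{Lipschitz percolation}, Electron. Commun. Probab. \textbf{15} (2010).

\bibitem[FFG02]{FFG02} P.~A.~Ferrari, R.~Fern\'andez and N.~L.~Garcia, \emph{Perfect simulation for interacting point processes, loss networks and Ising models}, Stochastic Process. Appl. \textbf{102} (2002).

\bibitem[FOT94]{FOT94} M.~Fukushima, Y.~Oshima and M.~Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, de Gruyter, Berlin, 1994.

\bibitem[GS22]{GS22} C.~Garban and T.~Spencer, \emph{Continuous symmetry breaking along the Nishimori line}, J. Math. Phys. \textbf{63} (2022).

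\bibitem[GCZ96]{GCZ96} P.~M.~Goldbart, H.~E.~Castillo and A.~Zippelius, \emph{Randomly crosslinked macromolecular systems: vulcanization transition to and properties of the amorphous solid state}, Adv. Phys. \textbf{45} (1996).

\bibitem[GP85]{GP85} M.~Z.~Guo and G.~Papanicolaou, \emph{Self-diffusion of interacting Brownian particles}, in: Probabilistic Methods in Mathematical Physics (Katata/Kyoto, 1985), Academic Press, 1987.

\bibitem[KDF05]{KDF05} W.~van Ketel, C.~Das and D.~Frenkel, \emph{Structural arrest in an ideal gas}, Phys. Rev. Lett. \textbf{94} (2005).

\bibitem[KV86]{KV86} C.~Kipnis and S.~R.~S.~Varadhan, \emph{Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions}, Comm. Math. Phys. \textbf{104} (1986).

\bibitem[Os96]{Os96} H.~Osada, \emph{Dirichlet form approach to infinite-dimensional Wiener processes with singular interactions}, Comm. Math. Phys. \textbf{176} (1996).

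\bibitem[Os98a]{Os98a} H.~Osada, \emph{An invariance principle for Markov processes and Brownian particles with singular interaction}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{34} (1998).

\bibitem[Os98b]{Os98b} H.~Osada, \emph{Positivity of the self-diffusion matrix of interacting Brownian particles with hard core}, Probab. Theory Related Fields \textbf{112} (1998).

\bibitem[Os21]{Os21} H.~Osada, \emph{Ginibre interacting Brownian motion in infinite dimensions is sub-diffusive}, arXiv:2109.14833.

\bibitem[RMJ92]{RMJ92} J.~Reiter, F.~Mauch and J.~J\"ackle, \emph{Blocking transitions in lattice spin models with directed kinetic constraints}, Physica A \textbf{184} (1992).

\bibitem[Rue69]{Rue69} D.~Ruelle, \emph{Statistical Mechanics: Rigorous Results}, Benjamin, New York, 1969.

\bibitem[SS03]{SS03} R.~Schilling and G.~Szamel, \emph{Microscopic theory for the glass transition in a system without static correlations}, Europhys. Lett. \textbf{61} (2003).

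\bibitem[Sp90]{Sp90} H.~Spohn, \emph{Tracer diffusion in lattice gases}, J. Stat. Phys. \textbf{59} (1990).

\bibitem[TB08]{TB08} C.~Toninelli and G.~Biroli, \emph{A new class of cellular automata with a discontinuous glass transition}, J. Stat. Phys. \textbf{130} (2008).

\bibitem[TBF06]{TBF06} C.~Toninelli, G.~Biroli and D.~S.~Fisher, \emph{Jamming percolation and glass transitions in lattice models}, Phys. Rev. Lett. \textbf{96} (2006).

\bibitem[Ue04]{Ue04} D.~Ueltschi, \emph{Cluster expansions and correlation functions}, Mosc. Math. J. \textbf{4} (2004).

\end{thebibliography}

\end{document}
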